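# Discontinuous homomorphisms of $C(X)$ in Cohen models, without morasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumas proved that, after $\aleph_3$ Cohen reals are added to a model of CH containing a simplified $(\omega_1,2)$-morass, $C(X)$ has a discontinuous homomorphism for every infinite compact Hausdorff space $X$. We give a short proof that needs no morass and works for $\aleph_n$ Cohen reals, for every finite $n\ge1$. One recursive formula defines an ultrafilter with a symmetric name. By symmetry, its ultrapower is a union of subfields with no increasing $\omega_1$-sequences, and the classical embedding argument then applies.

## 1. Introduction

Let $C(X)$ be the algebra of continuous real functions on an infinite compact Hausdorff space $X$. Under CH, Dales [2] and Esterle [11] constructed discontinuous homomorphisms from $C(X)$ into Banach algebras. Solovay and Woodin showed that consistently there are none; see [4]. Woodin [17] showed that they exist after $\aleph_2$ Cohen reals are added to a model of CH.

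Dumas [8, Theorem 8.2] obtained the same conclusion for $\aleph_3$ Cohen reals, assuming a simplified $(\omega_1,2)$-morass in the ground model. He did so by embedding the finite elements of an ultrapower of $\mathbb R$ into Esterle's field $\mathcal E$. His proof, which builds on [6, 7], is the only one I know. He also treats $\aleph_4$ using an $(\omega_2,2)$-morass, and states without proof a version for $\aleph_n$ using morasses of higher gap. (Here I follow the arXiv version of [8].)

An element $x$ of an ordered field containing $\mathbb R$ is *finite* if $|x|$ is bounded by an integer. It then has a standard part $\operatorname{st}x\in\mathbb R$. A subfield is *full* if it contains the standard parts of its finite elements. An ordered group or field is *short* if it has no strictly increasing $\omega_1$-sequence, and hence no strictly decreasing one.

**Theorem.** *Let $V$ satisfy ZFC + CH, let $1\le n<\omega$, and let $V[G]$ be obtained by adding $\aleph_n$ Cohen reals. The following hold in $V[G]$, where $2^{\aleph_0}=\aleph_n$.*

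* (a) *There is a nonprincipal ultrafilter $U$ on $\omega$ such that $\mathbb R^\omega/U$ is the union of an increasing $\omega_1$-chain of short full subfields.*
* (b) *For this $U$ there is an $\mathbb R$-linear order-preserving field embedding $\mathbb R^\omega/U\to\mathcal E$.*
* (c) *For every infinite compact Hausdorff space $X$ there is a discontinuous homomorphism from $C(X)$ into a Banach algebra.*

The case $n=3$ contains Dumas's main theorem. Choosing a name for the embedding gives his formulation in terms of a function between forcing terms.

**What is new.** The morass hypothesis is removed, and all finite $n$ are treated at once. The proof is simpler because it separates the set theory from the algebra. Dumas amalgamates partial field embeddings along the morass, keeping track of supports and of partial sums of power series. Here only the ultrafilter is made symmetric (Proposition 2), and the embedding is built afterwards, one element at a time. Nothing proved in [6, 7, 8] is used.

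**Quoted results.** Besides basic facts about forcing and real closed fields, we use two theorems of ZFC.

*Sikorski's theorem* [16]. A homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.

*Esterle's theorem* [10, 11]; see also [3, §5.7] and [5]. The field $\mathcal E\supseteq\mathbb R$ is real closed. It is $\eta_1$: for any countable, possibly empty, subsets $Y<Z$ there is an $x$ with $Y<x<Z$. Its $\mathbb R$-algebra of finite elements has a submultiplicative norm.

The second theorem is also the analytic input in Dumas's proof, and it is all we need to know about $\mathcal E$. For reference, order lexicographically the sequences in $2^{\omega_1}$ that have a last $1$. Let $\Gamma$ be the lexicographically ordered group of real functions on this set with countable well-ordered support. Then $\mathcal E$ is the field of real formal power series with exponents in $\Gamma$ and countable well-ordered support.

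**Sources of ideas.** Unions of chains of short fields are the $\beta_1$-fields of [5], which go back to [10]. Full subfields come from Johnson [14]. Excluding chains by swapping names is Kunen's method [15]. Proposition 2 is in the spirit of the Halpern–Lévy theorem [13], but does not use it. Lemma 1 is a form of a classical fact about $\omega_n$. Lemma 4 is a form of the weak Freese–Nation property [12]; Brian and Dow [1] use related combinatorics for a different problem in the same models.

**Notation.** Put $\kappa=\omega_n$. Let $\mathbb B(C)$ be the Boolean completion of $\operatorname{Fn}(C,2)$, the poset of finite partial functions $C\to2$. For $C\subseteq C'$, it is a complete subalgebra of $\mathbb B(C')$. Bijections of coordinates act on these algebras and on names. We force with $\mathbb B(\kappa)$. The symbol $\oplus$ denotes the natural sum of ordinals, which is strictly increasing in each argument. Sections 2–4 take place in $V$.

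## 2. Blocks

Fix bijections $f_\xi:|\xi|\to\xi$ for $\xi<\kappa$. Consider the structure on $\kappa$ with the order $<$, the ternary relation $f_\xi(\eta)=\zeta$, and the constants $\omega_0,\dots,\omega_{n-1}$. A *block* is a countable elementary substructure of it.

Every countable subset of $\kappa$ lies in a block. The structure has definable Skolem functions, so the intersection of two blocks is a block. Every block $A$ contains $\omega$ and satisfies $\xi\in A\iff\xi+1\in A$. Thus distinct blocks have infinite symmetric difference. The *rank* of $A$ is the countable ordinal
$$\rho(A)=\bigoplus_{m\le n}\operatorname{otp}(A\cap\omega_m).$$

**Lemma 1.** *If $A\subsetneq B$ are blocks, then $\rho(A)<\rho(B)$.*

*Proof.* Let $m\ge1$ be least with $A\cap\omega_m\ne B\cap\omega_m$. For $\xi\in A\cap\omega_m$ we have $|\xi|\le\omega_{m-1}$, so
$$A\cap\xi=f_\xi[A\cap|\xi|]=f_\xi[B\cap|\xi|]=B\cap\xi .$$
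Hence $A\cap\omega_m$ is a proper initial segment of $B\cap\omega_m$. So the $m$th summand is smaller for $A$, and no summand is larger. ∎

Blocks are well ordered, so an isomorphism $\sigma:A\to A'$ of blocks is unique. It preserves rank and carries the blocks contained in $A$ onto those contained in $A'$. Fix bijections $s_A:\omega\to A$ with $s_{A'}=\sigma\circ s_A$ for every such $\sigma$, by making one choice per isomorphism class.

A *tuple* is a finite sequence $e$ of blocks, and $S(e)$ is the union of its entries. An *isomorphism* $e\to e'$ is a bijection $S(e)\to S(e')$ mapping each entry isomorphically onto the corresponding entry. It is unique, and it extends to a permutation of $\kappa$. A permutation of $\kappa$ *respects* a block if it maps it isomorphically onto a block.

## 3. A symmetric ultrafilter

**Proposition 2.** *There is a name $\dot U$ for a nonprincipal ultrafilter on $\omega$ such that, for every tuple $e$ and every $\mathbb B(S(e))$-name $\dot z$ for a subset of $\omega$:*

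* (i) $[\![\dot z\in\dot U]\!]\in\mathbb B(S(e))$;
* (ii) *$\sigma[\![\dot z\in\dot U]\!]=[\![\sigma\dot z\in\dot U]\!]$ for every permutation $\sigma$ of $\kappa$ that respects the blocks in $e$.*

The idea is as follows. To decide a name that depends on finitely many blocks, choose one of them, $A$, of largest rank. Replace the coordinates of $A$ by scratch coordinates, except for finitely many smaller blocks and finitely many points. The resulting names are decided by induction. Then take a limit of these decisions as more of $A$ is kept. Taking this limit is again a smaller instance of the problem, because we can now regard $A$ as fixed.

### Nets and limits

Let $D=\omega\times\omega$ be a set of scratch coordinates, regarded as disjoint from $\kappa$. Permutations of $\kappa$ act trivially on $D$. Let $I$ be the set of finite subsets of $\mathcal P(\omega)$, directed by inclusion. "Eventually" means "for all $i$ containing some $i_0\in I$".

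A *net* is a family $b=(b_i)_{i\in I}$ in $\mathbb B(\kappa\cup D)$. We identify nets that eventually agree, so a net need only be defined eventually. For $C\subseteq\kappa$, let $\mathcal N(C)$ be the Boolean algebra of nets $b$ for which there are a finite $u\subseteq\kappa$ and $k<\omega$ with
$$b_i\in\mathbb B\big(C\cup u\cup(k\times\omega)\big)\quad\text{eventually.}\tag{1}$$
A *limit over $C$* is a Boolean homomorphism $L:\mathcal N(C)\to\mathbb B(\kappa)$ such that:

* (L1) $L(c)=c$ for each constant net $c\in\mathbb B(\kappa)$ in its domain;
* (L2) $L(b)\in\mathbb B(C\cup u)$ whenever (1) holds.

It suffices to check (L1) for conditions $p\in\operatorname{Fn}(\kappa,2)$. Indeed, we then have $L(c)\ge p$ for every $p\le c$. So $L(c)\ge c$, and likewise $L(\neg c)\ge\neg c$.

### The recursion

Let $e$ be a tuple, listing the blocks regarded as fixed, and let $F$ be a finite set of blocks. Put $S(e,F)=S(e)\cup\bigcup F$. We define a limit $L_e^F$ over $S(e,F)$, for all $e$ at once, by recursion on the ordinal
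$$w(F)=\bigoplus_{A\in F}\omega^{\rho(A)}.$$
This ordinal decreases when a member of $F$ is removed or is replaced by finitely many blocks of smaller rank.

**The case $F=\emptyset$.** By Sikorski's theorem there is a homomorphism $\lambda_e$, from the algebra of all nets in $\mathbb B(S(e)\cup D)$ to $\mathbb B(S(e))$, that fixes the constants in $\mathbb B(S(e))$. Choose $\lambda_e$ for one tuple in each isomorphism class, and transport it to the others by the unique isomorphisms.

Given $b\in\mathcal N(S(e))$, take $u$ in (1) disjoint from $S(e)$. There are unique nets $b^q$ in $\mathbb B(S(e)\cup D)$, for $q\in2^u$, such that $b=\bigvee_q(q\wedge b^q)$. Put
$$L_e^\emptyset(b)=\bigvee_{q\in2^u}\big(q\wedge\lambda_e(b^q)\big).$$
Enlarging $u$ does not change this value, and the formula defines a limit over $S(e)$.

**The case $F\ne\emptyset$.** Let $g:\kappa\to2$ be the generic function. Order the blocks by rank, breaking ties by the lexicographic order of the reals $g\circ s_A$. If $A\neq B$, then $s_A$ and $s_B$ differ infinitely often, so $g\circ s_A\ne g\circ s_B$ by genericity. The order is therefore forced to be linear, and the values
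$$t_A^F=[\![A\text{ is the largest member of }F]\!]\qquad(A\in F)$$
form a partition of unity in $\mathbb B(\bigcup F)$. Some of them may be $0$.

Fix $A\in F$. For $i\in I$ define:

* $P_i$, the finite set of blocks $B\subsetneq A$ with $s_A^{-1}[B]\in i$;
* $F_i=(F\setminus\{A\})\cup P_i$;
* $\pi_i$, the permutation of $\kappa\cup D$ that exchanges $s_A(m)$ with $(|i|,m)$ whenever $m\ge|i|$ and $s_A(m)\notin S(e,P_i)$, and fixes all other points.

By Lemma 1, $w(F_i)<w(F)$. Note that $P_i$ and $\pi_i$ do not depend on $F$.

Let $b$ satisfy (1) with $C=S(e,F)$. For $|i|\ge k$, the net $\pi_ib=(\pi_ib_j)_{j\in I}$ eventually uses only coordinates in
$$S(e,F_i)\ \cup\ u\ \cup\ \{s_A(m):m<|i|\}\ \cup\ \big((|i|+1)\times\omega\big).$$
So we may define
$$b^A_i=L_e^{F_i}(\pi_ib),$$
and (L2) gives $b_i^A\in\mathbb B(S(e,F)\cup u)$. Since $S(e,F)=S(e^\frown A,F\setminus\{A\})$, the net $b^A=(b_i^A)_i$ lies in the domain of $L_{e^\frown A}^{F\setminus\{A\}}$. Put
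$$L_e^F(b)=\bigvee_{A\in F}\Big(t_A^F\wedge L_{e^\frown A}^{F\setminus\{A\}}(b^A)\Big).\tag{2}$$

Each map $b\mapsto b^A$ is a homomorphism, and the $t_A^F$ form a partition of unity. Hence $L_e^F$ is a homomorphism. It satisfies (L2) because the limits on the right of (2) do. If $p$ is a condition, then eventually $\pi_ip=p$. So $p^A=p$ for each $A$, and $L_e^F(p)=p$. This gives (L1) and completes the recursion.

**Lemma 3.**

* (a) *If a permutation $\sigma$ of $\kappa$ respects the blocks in $e$ and $F$, then $L_{\sigma e}^{\sigma F}(\sigma b)=\sigma L_e^F(b)$.*
* (b) *If $F\subseteq F'$, then $L_e^{F'}$ extends $L_e^F$.*

*Proof.* (a) Use induction on $w(F)$. For $F=\emptyset$ the claim follows from the choice of the $\lambda_e$. Otherwise $\sigma$ respects the members of each $P_i$, and it carries $t_A^F$, $P_i$ and $\pi_i$ to the corresponding objects for $\sigma e$, $\sigma F$ and $\sigma A$. Apply the induction hypothesis first to the definition of $b^A$ and then to (2).

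(b) Use induction on $w(F')$, the case $F'=\emptyset$ being trivial. Let $b$ satisfy (1) with $C=S(e,F)$, and fix $A\in F'$ with $t_A^{F'}\ne0$. It suffices to show that $L_e^{F'}(b)$ and $L_e^F(b)$ agree below $t_A^{F'}$.

Suppose $A\in F$. Then $t_A^{F'}\le t_A^F$. Since $F_i\subseteq F_i'$, the induction hypothesis shows that $b^A$ is the same whether computed for $F$ or for $F'$. It also shows that $L_{e^\frown A}^{F\setminus\{A\}}$ and $L_{e^\frown A}^{F'\setminus\{A\}}$ agree on this net, as required.

Suppose $A\notin F$. Since $A$ has maximal rank in $F'$, Lemma 1 shows that no $B\in F$ contains $A$. So eventually $A\cap B\in P_i$ for all $B\in F$. It follows that $\pi_i$ eventually fixes every point of $S(e,F)\cup u\cup(k\times\omega)$, and then $\pi_ib=b$. As $F\subseteq F_i'$, the induction hypothesis shows that $b^A$, computed for $F'$, is eventually constant with value $L_e^F(b)$. Now apply (L1) in (2). ∎

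*Proof of Proposition 2.* Given a name $\dot z$ for a subset of $\omega$, consider the net $b_i=[\![\,|i|\in\dot z\,]\!]$. By the countable chain condition it uses only countably many coordinates. So $\ell(\dot z)=L_\emptyset^F(b)$ is defined for some $F$, and by Lemma 3(b) it is independent of $F$.

The map $\ell$ preserves Boolean operations and vanishes on canonical names for finite sets. If $p\Vdash\dot z=\dot z'$, then the corresponding nets satisfy $p\wedge b=p\wedge b'$, so $p\wedge\ell(\dot z)=p\wedge\ell(\dot z')$ by (L1). Therefore
$$U=\{\dot z^G:\ell(\dot z)\in G\}$$
is a nonprincipal ultrafilter, and its natural name satisfies $[\![\dot z\in\dot U]\!]=\ell(\dot z)$. For (i) and (ii), take $F$ to be the set of entries of $e$, and apply (L2) and Lemma 3(a). ∎

## 4. Finding two tuples that can be swapped

**Lemma 4.** *For each ordinal $\theta\le\kappa$ one can assign to every countable $S\subseteq\theta$ a countable family $H_\theta(S)$ of countable subsets of $\theta$, so that for all $S,T$ some $R\in H_\theta(S)\cap H_\theta(T)$ contains $S\cap T$.*

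*Proof.* Use induction on $\theta$. For countable $\theta$ take $H_\theta(S)=\{\theta\}$. The statement depends only on $|\theta|$, so we may assume that $\theta$ is an uncountable cardinal. It is then regular.

Let $H_\theta(S)$ be the union of the families $H_\xi(S\cap\xi)$, where $\xi$ ranges over the ordinals $\sup\{\eta+1:\eta\in S'\}$ for $S'\subseteq S$. There are countably many such $\xi$, all below $\theta$. Given $S$ and $T$, apply the induction hypothesis at the $\xi$ obtained from $S'=S\cap T$. ∎

**Lemma 5.** *The family of all blocks is an increasing union $\bigcup_{\nu<\omega_1}\mathcal S_\nu$ such that the tuples from each $\mathcal S_\nu$ fall into countably many isomorphism classes.*

*Proof.* Fix an injection $j_R:R\to\omega$ for each countable $R\subseteq\kappa$. Attach to each block $A$ the following countably many objects: the structure on $\omega$ obtained by pulling $A$ back along $s_A$, and the partial functions $j_R\circ s_A$ for $R\in H_\kappa(A)$. Each object is coded by a real, so by CH we can list all of them in a sequence of length $\omega_1$. Let $\mathcal S_\nu$ consist of the blocks whose objects all appear before $\nu$.

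For $A,B\in\mathcal S_\nu$, choose $R\in H_\kappa(A)\cap H_\kappa(B)$ containing $A\cap B$. Then $s_A(k)=s_B(l)$ if and only if $j_R(s_A(k))$ and $j_R(s_B(l))$ are defined and equal. So only countably many relations $\{(k,l):s_A(k)=s_B(l)\}$ arise from $\mathcal S_\nu$. These relations and the pulled-back structures determine a tuple up to isomorphism. ∎

**Lemma 6.** *Fix $\nu<\omega_1$. For $\alpha<\omega_1$, let $e_\alpha$ be a tuple from $\mathcal S_\nu$ and let $p_\alpha\in\operatorname{Fn}(\kappa,2)$. Then there are $\alpha<\beta$ with $p_\alpha,p_\beta$ compatible, and an involution $\sigma$ of $\kappa$ that maps $e_\alpha$ isomorphically to $e_\beta$ and $p_\alpha$ to $p_\beta$.*

*Proof.* Put $C_\alpha=S(e_\alpha)\cup\operatorname{dom}p_\alpha$. By Lemma 5, after passing to an uncountable subsequence, there are bijections $h_\alpha:C_0\to C_\alpha$ carrying $e_0$ isomorphically to $e_\alpha$ and $p_0$ to $p_\alpha$.

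For a block $T$ put
$$r_\alpha(T)=|T\cap\operatorname{dom}p_\alpha|\ \oplus\bigoplus_{A\text{ in }e_\alpha}\rho(A\cap T).$$
These ordinals are bounded by a countable $\gamma$ independent of $\alpha$ and $T$. By Lemma 1, $r_\alpha(T)<r_\alpha(T')$ whenever $T\subseteq T'$ and $C_\alpha$ meets $T'\setminus T$.

We claim that there is a block $T$ such that, for every countable $Y\subseteq\kappa$, the set $C_\alpha$ misses $Y\setminus T$ for uncountably many $\alpha$. Otherwise we can build increasing blocks $T_\delta$, for $\delta\le\gamma+1$, such that each $T_{\delta+1}\setminus T_\delta$ meets $C_\alpha$ for all but countably many $\alpha$. Some $C_\alpha$ then meets all these differences. This gives $r_\alpha(T_{\gamma+1})>\gamma$, a contradiction.

Using the claim, choose recursively uncountably many $\alpha$ for which the sets $C_\alpha\setminus T$ are pairwise disjoint. The tuples $e_\alpha{}^\frown T$ all come from a single $\mathcal S_{\nu'}$, so they fall into countably many classes. The class of $e_\alpha{}^\frown T$ determines $h_\alpha^{-1}\restriction(T\cap S(e_\alpha))$. The rest of $h_\alpha^{-1}\restriction(T\cap C_\alpha)$ is a finite partial map from $T$ to $C_0$, for which there are countably many possibilities. Hence two of the chosen indices $\alpha<\beta$ satisfy
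$$h_\alpha^{-1}\restriction(T\cap C_\alpha)=h_\beta^{-1}\restriction(T\cap C_\beta).$$

Since $C_\alpha\cap C_\beta\subseteq T$, the bijection $h=h_\beta h_\alpha^{-1}$ fixes $C_\alpha\cap C_\beta$ pointwise. In particular $p_\alpha$ and $p_\beta=hp_\alpha$ are compatible. Let $\sigma$ be $h\cup h^{-1}$, extended by the identity. ∎

## 5. Proof of part (a)

Let $U$ be given by Proposition 2, and put $K=\mathbb R^\omega/U$ in $V[G]$.

In $V$, call a pair $(e,\dot x)$ a *term* if $e$ is a tuple and $\dot x$ is a $\mathbb B(S(e))$-name for an element of $\mathbb R^\omega$. We identify names that are forced to be equal. The *value* of the term is $[\dot x^G]_U$, and every element of $K$ is the value of a term. Two terms are *isomorphic* if an isomorphism of their tuples carries one name to the other. By CH there are $\aleph_1$ isomorphism classes of terms.

Terms $(e,\dot x)$ and $(e',\dot x')$ have a coordinatewise sum, difference, product and quotient, with the convention $r/0=0$. These are terms on the tuple $e^\frown e'$. The class of the result depends only on the classes of the two terms and the class of $e^\frown e'$.

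We can also take the standard part of a term, using the value $0$ for infinite elements. The real $\operatorname{st}[\dot x]_{\dot U}$ is determined by the truth values of the statements
$$\{k:\dot x(k)<r\}\in\dot U\qquad(r\in\mathbb Q).$$
By Proposition 2(i) it has a $\mathbb B(S(e))$-name, so the corresponding constant sequence gives a term on $e$. By Proposition 2(ii), the class of this term depends only on the class of $(e,\dot x)$.

By Lemma 5, applying these operations to terms from countably many classes, with tuples from $\mathcal S_\nu$, produces only countably many classes. Closing off in $\omega$ steps for each $\nu<\omega_1$, we obtain increasing countable sets $\Theta_\nu$ of classes, together containing every class, such that
$$\mathcal T_\nu=\{(e,\dot x): e\text{ is from }\mathcal S_\nu\text{ and the class of }(e,\dot x)\text{ is in }\Theta_\nu\}$$
contains a term for $1$ and is closed under the operations. Let $K_\nu$ be the set of values of the terms in $\mathcal T_\nu$. The $K_\nu$ form an increasing chain of full subfields with union $K$.

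It remains to show that $K_\nu$ is short. Suppose that $p$ forces $(\dot y_\alpha)_{\alpha<\omega_1}$ to be strictly increasing in $K_\nu$. In $V$, choose $p_\alpha\le p$ and $(e_\alpha,\dot x_\alpha)\in\mathcal T_\nu$ with $p_\alpha\Vdash\dot y_\alpha=[\dot x_\alpha]_{\dot U}$. Passing to a subsequence, we may assume that these terms are all isomorphic.

Take $\alpha<\beta$ and $\sigma$ from Lemma 6. The condition $q=p_\alpha\cup p_\beta$ forces
$$\{k:\dot x_\alpha(k)<\dot x_\beta(k)\}\in\dot U .$$
The involution $\sigma$ respects the blocks in $e_\alpha{}^\frown e_\beta$, fixes $q$, and exchanges $\dot x_\alpha$ with $\dot x_\beta$. By Proposition 2(ii), $q$ also forces
$$\{k:\dot x_\beta(k)<\dot x_\alpha(k)\}\in\dot U .$$
These two sets are disjoint, a contradiction. ∎

## 6. Proof of parts (b) and (c)

The remaining arguments use no forcing and follow classical lines [9, 10, 14]. We work in $V[G]$. Let $K_\nu'$ be the real closure of $K_\nu(\mathbb R)$ inside the real closed field $K$.

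**Lemma 7.** *Each $K_\nu'$ is short.*

*Proof.* Let $v$ be the natural valuation on $K$, so that $v(x)\ge v(y)$ if and only if $x/y$ is finite. The value group $\Delta$ of $K_\nu$ is short, because $K_\nu$ is.

Consider a nonzero $x=\sum_{j=1}^m r_jy_j$, with $r_j\in\mathbb R$ and $y_j\in K_\nu$. Take $m$ minimal and $|y_1|$ largest among the $|y_j|$. By fullness, $a_j=\operatorname{st}(y_j/y_1)$ lies in $K_\nu$. If $\sum_j r_ja_j=0$, then $x=\sum_{j\ge2}r_j(y_j-a_jy_1)$, contrary to minimality. Thus $\operatorname{st}(x/y_1)\ne0$, and $v(x)=v(y_1)$. Taking quotients, we see that $K_\nu(\mathbb R)$ has value group $\Delta$.

A nonzero $x\in K_\nu'$ satisfies a nontrivial polynomial equation over $K_\nu(\mathbb R)$, in which two nonzero terms must have equal valuation. So $d\,v(x)\in\Delta$ for some integer $d\ge1$. Every $\omega_1$-sequence has an uncountable subsequence with the same $d$. Hence the value group of $K_\nu'$ is short, and its monotone $\omega_1$-sequences are eventually constant.

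Suppose now that $(x_\alpha)_{\alpha<\omega_1}$ is strictly increasing in $K_\nu'$. For fixed $\alpha$, the values $v(x_\beta-x_\alpha)$ are nonincreasing in $\beta>\alpha$, so they are eventually equal to some $v_\alpha$. The $v_\alpha$ are nondecreasing, so they are constant from some $\alpha_0$ on. Choose $y>0$ with $v(y)=v_{\alpha_0}$. Then
$$\operatorname{st}\big((x_\beta-x_{\alpha_0})/y\big)\qquad(\alpha_0<\beta<\omega_1)$$
is a nondecreasing $\omega_1$-sequence of reals that is not eventually constant. This is impossible. ∎

*Proof of (b).* Well-order $K$ so that every $K_\nu'$ is an initial segment. Starting with the identity on $\mathbb R$, we build an ordered field embedding $\varphi:K\to\mathcal E$ along this well-order, taking unions at limit stages.

When we reach $x$, the map $\varphi$ is defined on the real closure $J$ of the field generated by $\mathbb R$ and the predecessors of $x$. Suppose $x\notin J$, and choose $\nu$ with $x\in K_\nu'$. Then $J\subseteq K_\nu'$, so $J$ is short. Hence $\{a\in J:a<x\}$ has a countable cofinal subset, and $\{a\in J:a>x\}$ has a countable coinitial subset. Since $\mathcal E$ is $\eta_1$, some $y\in\mathcal E$ lies strictly between the images of these two sets.

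As $J$ is real closed, the cut of $x$ determines the ordered field $J(x)$. So $x\mapsto y$ extends $\varphi$ to $J(x)$, and then to its real closure. The final embedding fixes $\mathbb R$, so it is $\mathbb R$-linear and sends finite elements to finite elements. ∎

*Proof of (c).* Choose pairwise disjoint nonempty open sets $O_k\subseteq X$ for $k<\omega$, and points $x_k\in O_k$. Choose continuous $g_k:X\to[0,1]$ that vanish outside $O_k$ and satisfy $g_k(x_k)=1$. Let $\mathcal A$ be the completion of the algebra of finite elements of $\mathcal E$ under Esterle's norm. Then
$$\Phi(f)=\varphi\big([(f(x_k))_{k<\omega}]_U\big)$$
defines an algebra homomorphism $\Phi:C(X)\to\mathcal A$.

The series $f=\sum_k2^{-k}g_k$ converges uniformly. Its partial sums lie in $\ker\Phi$, because $U$ is nonprincipal. But $f(x_k)>0$ for all $k$, so $\Phi(f)\ne0$. Thus $\Phi$ is discontinuous. ∎

Complexifying $\Phi$ gives the same conclusion for complex-valued functions.
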